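# How many wrong indices can Orthogonal Matching Pursuit select?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharp restricted isometry condition for Orthogonal Matching Pursuit (OMP) to recover every $K$-sparse vector in $K$ iterations is $\delta_{K+1}<1/\sqrt{K+1}$. We determine the corresponding threshold for every larger number of iterations, up to absolute constants, and with the exact leading constant in three asymptotic regimes. In particular, with isometry constant $\delta$, OMP recovers every $K$-sparse vector within $(1+2\delta+o(\delta))K$ iterations as $\delta\to0$, and within $4\frac{1+\delta}{1-\delta}K$ iterations for every $\delta<1$. The constants 2 and 4 are both optimal. The best previous uniform bound exceeded $2.77K$ for every fixed $\delta>0$.

## 1. Introduction

Let $A$ be a real matrix with columns $a_i$. We write $\|\cdot\|$ for the Euclidean and spectral norms. The restricted isometry constant $\delta_s(A)$ is the least $\delta$ such that
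$$(1-\delta)\|h\|^2\le\|Ah\|^2\le(1+\delta)\|h\|^2$$
for all $s$-sparse $h$, that is, all $h$ with at most $s$ nonzero entries.

Given $y$, OMP starts from $S_0=\emptyset$, $x^0=0$, $r_0=y$. At step $t\ge1$ it computes
$$\gamma_t=\max_i|\langle a_i,r_{t-1}\rangle|.$$
If $\gamma_t=0$ it stops, and all later iterates equal the last one. Otherwise it adds a maximizing index to $S_{t-1}$ to form $S_t$, lets $x^t$ minimize $\|y-Az\|$ over $z$ supported on $S_t$, and puts $r_t=y-Ax^t$. A *run* is an execution with any resolution of ties. When $y=Ax$, an *error* is a selected index outside $\operatorname{supp}x$.

### Previous results

**Exactly $K$ iterations.** Mo and Shen [9] proved that $\delta_{K+1}<1/(\sqrt K+1)$ guarantees recovery of every $K$-sparse vector in $K$ iterations. Mo [8] improved this to $\delta_{K+1}<1/\sqrt{K+1}$, which is sharp [8, 12]. A larger constant therefore requires more iterations.

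**More iterations.** Zhang [13] proved that $30K$ iterations suffice if $\delta_{31K}<1/3$; see also Foucart [4]. The best uniform bound I know of is due to Wang and Shim [11]: $\lceil cK\rceil$ iterations suffice if $\delta_{\lfloor(c+1)K\rfloor}\le\delta$ and
$$c\ge c_{\rm WS}(\delta):=-4\,\frac{1+\delta}{1-\delta}\,\ln\Big(\frac12-\sqrt{\frac{\delta}{2+2\delta}}\Big).$$
This always exceeds $4\ln2>2.77$. It grows like $\kappa\ln\kappa$ in the condition number $\kappa=(1+\delta)/(1-\delta)$. Livshitz and Temlyakov [7] obtained $(1+\varepsilon)K$ iterations for signals with random coefficients, and for signals whose nonzero coefficients have comparable size.

**Arbitrary data.** OMP is known to come within $\varepsilon\|y\|^2$ of the best $K$-sparse squared error after $O(K\kappa\log(1/\varepsilon))$ iterations [10]. Axiotis and Sviridenko [2] obtained sparsity $O(K\kappa)$ with a different algorithm. Linear dependence on $\kappa$ is necessary for OMP [2, 3]; see [6] for a conditional lower bound for all polynomial-time algorithms.

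### New results

For $0<\delta<1$ put $\Lambda(\delta)=1+\frac2\pi\ln\frac1\delta$, and define $C(\delta)$ by
$$\frac1{C(\delta)}=\max\Big\{\frac{1-\delta}{4(1+\delta)},\ (1-\delta)^2-\delta^2\Lambda(\delta)^2\Big\}.$$
Thus $C(\delta)\le4\kappa$, and $C(\delta)=1+2\delta+O(\delta^2\ln^2(1/\delta))$ as $\delta\to0$. Also put
$$\omega_k=4^{-k}\binom{2k}{k},\qquad L_d=\sum_{k=0}^{d-1}\omega_k^2 .$$
Wallis' inequality $\omega_k^2\le1/(\pi k)$ gives $L_d\le1+(1+\ln d)/\pi$.

**Theorem 1 (recovery).** Let $K,d\ge1$ be integers, let $0<\delta<1$, and suppose $\delta_{K+d}(A)\le\delta$. If some run of OMP on $Ax$, with $x$ $K$-sparse, makes at least $d$ errors, then
$$K+d\le C(\delta)K \tag{1}$$
and
$$d\le L_d^2\,\frac{\delta^2}{1-\delta^2}\,C(\delta)K. \tag{2}$$
If either inequality fails, every run recovers every $K$-sparse vector within $K+d-1$ iterations. In particular, $N=\lfloor C(\delta)K\rfloor$ iterations suffice whenever $\delta_{N+1}(A)\le\delta$.

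The approximate numbers of iterations per nonzero entry compare as follows.

| $\delta$ | 0.01 | 0.1 | 0.24 | 1/3 | 1/2 |
|---|---|---|---|---|---|
| $c_{\rm WS}(\delta)$ | 3.4 | 6.1 | 10.9 | 15.4 | 28.7 |
| $C(\delta)$ | 1.022 | 1.335 | 2.72 | 8 | 12 |

The improvement holds for every $\delta$. For $\delta\le0.1$ we have $C(\delta)<1.34$, and for $\delta\ge0.1$ we have $c_{\rm WS}(\delta)>4\kappa$.

Let $\delta^*(K,d)$ be the infimum of $\delta_{K+d}(A)$ over all $A$ for which some run on some $Ax$, with $x$ $K$-sparse, makes at least $d$ errors. By Section 2, this is exactly the threshold on $\delta_{K+d}$ for uniform recovery in $K+d-1$ iterations. The results of [8, 9, 12] concern $d=1$, where $\delta^*(K,1)=1/\sqrt{K+1}$. Put $\kappa^*=(1+\delta^*)/(1-\delta^*)$.

**Theorem 2 (the threshold).** For all $K,d\ge1$, with absolute implied constants,
$$\frac{\delta^*(K,d)}{1-\delta^*(K,d)}\ \asymp\ \frac dK+\frac1{\ln(d+1)}\sqrt{\frac dK}. \tag{3}$$
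Moreover:

- **(a)** If $d\to\infty$ and $d\ln^2d/K\to0$, then $\delta^*\sim\dfrac{\pi}{\ln d}\sqrt{\dfrac dK}$.
- **(b)** If $d\ln^2d/K\to\infty$ and $d/K\to0$, then $\delta^*\sim\dfrac d{2K}$.
- **(c)** If $K\to\infty$ and $d/K\to\infty$, then $\kappa^*\sim\dfrac d{4K}$.
- **(d)** If $\varepsilon>0$ is fixed, $d=\lceil\varepsilon K\rceil$ and $K\to\infty$, then $\frac{1+\varepsilon}4\le\kappa^*\le1+\varepsilon+o(1)$.

Parts (b) and (c) show that the constants 2 and 4 in $C(\delta)$ are optimal. We do not determine the exact leading constant for fixed $d\ge2$, for $d\ln^2d\asymp K$, or for $d\asymp K$.

The third result removes the logarithmic factor for arbitrary data, with no loss in accuracy.

**Theorem 3 (arbitrary data).** Suppose $\|a_i\|^2\le\beta$ for all $i$, and $\|Ah\|^2\ge\alpha\|h\|^2$ for all $(K+N)$-sparse $h$, where $\alpha>0$ and $N>4K\beta/\alpha$. Then for every $y$, every run, and every $K$-sparse $x$,
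$$\|y-Ax^N\|\le\|y-Ax\|,\qquad \|x^N-x\|\le\frac2{\sqrt\alpha}\|y-Ax\|.$$

## 2. Reductions

We use two elementary facts.

* **Direct sums.** Runs for $(A,y)$ and $(A',y')$ merge into a run for $(A\oplus A',y\oplus y')$: always advance the run whose next $\gamma$ is larger. Sparsities and numbers of errors add.
* **Scaling.** Multiplying $A$ by a positive scalar does not change the selections. Hence, if $A^TA$ has spectrum in $[\alpha,\beta]$ with $\alpha>0$, and a run on a $K$-sparse signal makes at least $d$ errors, then $\kappa^*(K,d)\le\beta/\alpha$.

**A first example.** The following extends the example of [8]. Let $s,c>0$ satisfy $s^2=d/(K+d)$ and $c^2=1-s^2$. Take $K$ true and $d$ false columns with Gram matrix
$$\begin{pmatrix}c^2I_K&\frac1{K+d}\mathbf 1\mathbf 1^T\\[2pt] \frac1{K+d}\mathbf 1\mathbf 1^T&(1+s^2)I_d\end{pmatrix}.$$
Its eigenvalues lie in $\{1\pm s,1\pm s^2\}$. Let $y$ be the sum of the true columns. After $j<d$ false selections, each remaining false column has correlation $c^2$ with the residual. Each true column has correlation $c^2(1-j/(K+2d))$. So a run can begin with $d$ errors, and
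$$\delta^*(K,d)\le\sqrt{d/(K+d)}<1. \tag{4}$$

Call $(A,x)$ a *complete instance* if $A$ has $K+d$ linearly independent columns, $x$ has exactly $K$ nonzero entries, and some run on $Ax$ selects every column.

**Lemma 4.** Let $\delta_{K+d}(A)\le\delta<1$, let $x$ be $K$-sparse, and consider a run on $Ax$.

1. If it makes fewer than $d$ errors, it returns $x$ within $K+d-1$ iterations.
2. Otherwise there is a complete instance $(A',x')$ with $\|A'^TA'-I\|\le\delta$.

*Proof.* No index is selected twice. The residual lies in the range of $A$, so the run stops only when the residual vanishes.

In case 1 this happens after $t\le K+d-1$ steps. Then $x-x^t$ is a $(K+d)$-sparse vector in $\ker A$, so it is zero.

In case 2, keep only the columns in $\operatorname{supp}x$ and the first $d$ errors. The run up to the $d$-th error is still valid for this submatrix. Continue it until the residual vanishes. By linear independence, it has then selected all of $\operatorname{supp}x$. If $x$ has $k<K$ nonzero entries, take the direct sum with $(I_{K-k},\mathbf 1)$. ∎

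Ties are immaterial. In a complete instance, multiply the $t$-th selected column by $1+\varepsilon/t$ and divide the corresponding entry of $x$ by the same factor. The residuals are unchanged, and every selection becomes strict. Thus for every $\delta>\delta^*(K,d)$ there is an example with $\delta_{K+d}<\delta$ on which the unique run needs $K+d$ iterations.

## 3. An energy inequality

Put $\lambda_t=\min_{j\le t}\gamma_j$. For a run that performs $N$ steps, define
$$\Sigma=\sum_{t=1}^N\frac{\|r_{t-1}\|^2-\|r_t\|^2}{\lambda_t^2}.$$
If all $\|a_i\|^2\le\beta$, optimizing only the coefficient of the new column shows that $\|r_{t-1}\|^2-\|r_t\|^2\ge\gamma_t^2/\beta$. Hence
$$N\le\beta\Sigma. \tag{5}$$
This one-step estimate and the expansion that starts the next proof are standard [10, 13]. The new step is to keep the coordinates of $x$ separate and integrate over the correlation level.

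**Lemma 5.** Let $x$ be $K$-sparse and $\alpha>0$. Suppose that $\|A(x-x^t)\|^2\ge\alpha\|x-x^t\|^2$ for $0\le t<N$, and that $\|r_N\|\ge\|y-Ax\|$. Then $\Sigma\le4K/\alpha$.

*Proof.* Put $F_t=\|r_t\|^2-\|y-Ax\|^2$, and define the nondecreasing function
$$\Psi(u)=\sum_{i\in\operatorname{supp}x}\big(2u|x_i|-\alpha x_i^2\big)_+ .$$
Let $t<N$ and $h=x-x^t$. The vector $A^Tr_t$ vanishes on $S_t$, and $h=x$ off $S_t$. Since $y-Ax=r_t-Ah$,
$$F_t=2\langle A^Tr_t,h\rangle-\|Ah\|^2\le\sum_{i\notin S_t}\big(2\gamma_{t+1}|x_i|-\alpha x_i^2\big)\le\Psi(\gamma_{t+1}).$$

Fix $u>0$. The set $\{t\le N:\lambda_t\le u\}$ is either empty or of the form $\{t_0,\dots,N\}$ with $\gamma_{t_0}\le u$. In the second case $F_{t_0-1}-F_N\le\Psi(u)$, because $F_N\ge0$. In both cases,
$$\sum_{t:\,\lambda_t\le u}(F_{t-1}-F_t)\le\Psi(u).$$
Multiply by $2u^{-3}$ and integrate over $u>0$:
$$\Sigma\le\sum_{i\in\operatorname{supp}x}\int_{\alpha|x_i|/2}^\infty\frac{2(2u|x_i|-\alpha x_i^2)}{u^3}\,du=\sum_{i\in\operatorname{supp}x}\Big(\frac8\alpha-\frac4\alpha\Big)\le\frac{4K}\alpha.\qquad∎$$

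**Proof of Theorem 3.** If the run stops before performing $N$ steps, then $A^Tr_N=0$, so $x^N$ minimizes $\|y-Az\|$ over all $z$. Otherwise, $\|r_N\|\ge\|y-Ax\|$ would give $N\le4K\beta/\alpha$ by (5) and Lemma 5, a contradiction. This proves the first inequality. The second follows from
$$\sqrt\alpha\,\|x^N-x\|\le\|A(x^N-x)\|\le2\|y-Ax\|.\qquad∎$$

## 4. Proof of Theorem 1

### Schur multipliers

Write $M\circ B$ for the entrywise product, and let $\|M\|_S=\sup_{\|B\|\le1}\|M\circ B\|$. If $M_{ij}=\langle u_i,v_j\rangle$ in a Hilbert space, then Schur's classical bound is
$$\|M\|_S\le\max_i\|u_i\|\,\max_j\|v_j\|.$$
Indeed, $M\circ B=U^*(B\otimes I)V$, where $Ue_i=e_i\otimes u_i$ and $Ve_j=e_j\otimes v_j$.

The next lemma collects standard consequences. The logarithmic growth of triangular truncation is due to Kwapień and Pełczyński [5], and its sharp constant $1/\pi$ appears in [1]. The square-root factorization goes back to Landau.

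**Lemma 6.** Let $\ell_i,\ell'_j$ be integers.

1. If $0<q<1$ and $M_{ij}=q^{\ell'_j-\ell_i}\mathbf 1_{\{\ell'_j\ge\ell_i\}}$, then $\|M\|_S\le1+\frac1\pi\ln\frac1{1-q^2}$.
2. If $1\le\ell_i\le d$, $0\le\ell'_j\le d$ and $M_{ij}=\mathbf 1_{\{\ell'_j\ge\ell_i\}}$, then $\|M\|_S\le L_d$.
3. If $\lambda_i>0$ and $M_{ij}=\min(\lambda_i/\lambda_j,\lambda_j/\lambda_i)$, then $\|M\|_S\le1$.

*Proof.* Set $\omega_k=0$ for $k<0$. Since $\sum\omega_kz^k=(1-z)^{-1/2}$, we have $\sum_k\omega_k\omega_{n-k}=\mathbf 1_{\{n\ge0\}}$.

For part 1, take $u_i=(\omega_{k-\ell_i}q^{k-\ell_i})_{k\in\mathbb Z}$ and $v_j=(\omega_{\ell'_j-k}q^{\ell'_j-k})_{k\in\mathbb Z}$. Their squared norms are at most $1+\sum_{k\ge1}q^{2k}/(\pi k)$.

For part 2, use the same vectors with $q=1$ and $1\le k\le d$.

For part 3, take $u_i=v_i=\lambda_i^{-1}\mathbf 1_{[0,\lambda_i^2]}\in L^2(\mathbb R)$. ∎

### Triangular form

By Lemma 4, it suffices to prove (1) and (2) for a complete instance with $\|A^TA-I\|\le\delta$. Put $N=K+d$, $\alpha=1-\delta$ and $\beta=1+\delta$.

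Number the columns in order of selection, and let $W$ be the set of the $d$ errors. After a QR factorization we may assume that $A=R$ is an invertible upper triangular $N\times N$ matrix. Then $y=Rx$ and
$$r_{t-1}=(0,\dots,0,y_t,\dots,y_N)^T,\qquad \Sigma=\sum_{t=1}^N y_t^2/\lambda_t^2.$$
Define
$$B=R^T-R^{-1}=(R^TR-I)R^{-1},\qquad\text{so that}\qquad\|B\|^2\le\delta^2/\alpha.$$
Let $w\in W$ and $t\le w$. Since $R^{-1}$ is upper triangular, $(R^{-1}r_{t-1})_w=(R^{-1}y)_w=x_w=0$. Therefore
$$\langle a_w,r_{t-1}\rangle=\sum_{j\ge t}B_{wj}\,y_j\qquad(w\in W,\ t\le w). \tag{6}$$

### Proof of (1)

We show that
$$\beta\Sigma\le C(\delta)K. \tag{7}$$
Together with (5), this gives (1).

Lemma 5 gives $\beta\Sigma\le4K\beta/\alpha$. It remains to prove $(\alpha^2-\delta^2\Lambda^2)\beta\Sigma\le K$, where $\Lambda=\Lambda(\delta)$. We may assume $\alpha^2>\delta^2\Lambda^2$.

Let $q=\sqrt{1-\delta^2}$. Define integers $\ell_t$ by $q^{\ell_t+1}<\lambda_t\le q^{\ell_t}$, and put $z_t=y_t/q^{\ell_t}$. Then
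$$\|z\|^2\ge q^2\Sigma=\alpha\beta\Sigma.$$
The sequence $\ell_t$ is nondecreasing, so its level sets are intervals. Let $J$ be one of them, with level $\ell$ and first element $t$. Either $t=1$ or $\lambda_t<\lambda_{t-1}$, so $\gamma_t=\lambda_t\le q^\ell$. For $i\in J$ set
$$v_i=q^{-\ell}\langle a_i,r_{t-1}\rangle .$$
Doing this for every level set defines a vector $v$ with $\|v\|_\infty\le1$.

By triangularity, $v_J=(R_{JJ})^Tz_J$ and $(R_{JJ})^{-1}=(R^{-1})_{JJ}$. The latter has norm at most $\alpha^{-1/2}$. Summing over $J$ gives $\|v\|^2\ge\alpha\|z\|^2$.

On the other hand, (6) gives
$$v_w=\sum_{j:\ \ell_j\ge\ell_w}q^{\ell_j-\ell_w}B_{wj}z_j\qquad(w\in W).$$
By Lemma 6(1), $\|v_W\|\le\Lambda\|B\|\|z\|$. The other $K$ entries of $v$ have modulus at most 1. Hence
$$\alpha\|z\|^2\le K+\frac{\delta^2\Lambda^2}{\alpha}\|z\|^2.$$
Using $\|z\|^2\ge\alpha\beta\Sigma$, we get $(\alpha^2-\delta^2\Lambda^2)\beta\Sigma\le K$. This proves (7).

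### Proof of (2)

Apply (6) with $t=w$. For every $w\in W$,
$$1\le\frac{\gamma_w}{\lambda_w}=\Big|\sum_jM_{wj}B_{wj}\frac{y_j}{\lambda_j}\Big|,\qquad M_{wj}=\mathbf 1_{\{j\ge w\}}\min\Big(\frac{\lambda_j}{\lambda_w},\frac{\lambda_w}{\lambda_j}\Big).$$
Let $n(j)=|W\cap\{1,\dots,j\}|$. For $w\in W$, we have $j\ge w$ exactly when $n(j)\ge n(w)$. Parts 2 and 3 of Lemma 6 therefore give $\|M\|_S\le L_d$. Square, sum over $W$, and use (7):
$$d\le L_d^2\,\frac{\delta^2}\alpha\,\Sigma\le L_d^2\,\frac{\delta^2}{\alpha\beta}\,C(\delta)K.$$
This is (2). The recovery statements follow from Lemma 4(1); for the last one take $d=\lfloor C(\delta)K\rfloor+1-K$. ∎

## 5. Examples for small and moderate condition numbers

The next construction interleaves errors with correct selections, which realizes the logarithm of triangular truncation.

**Proposition 7.** Let $p,m,n\ge1$ and $D\ge4$ be integers. Put
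$$s=\sqrt{\frac m{p+m}},\qquad c=\sqrt{\frac p{p+m}},\qquad H=\sum_{k=2}^D\frac1k,$$
$$\alpha_0=c^2-\frac{\pi s}H,\qquad\beta_0=1+\frac{\pi s+5s^2}H,\qquad K'=\Big\lceil\frac{2\beta_0Dp}{c^4}\Big\rceil.$$
If $\alpha_0>0$, there are a matrix $A$ with $\operatorname{spec}(A^TA)\subset[\alpha_0,\beta_0]$ and an $(np+K')$-sparse signal on which a run makes $nm$ errors.

*Proof.* **Step 1: one block.** In $\mathbb R^{m+p}$, call the first $m$ coordinates false and the last $p$ true. Let $\mathbf 1_F$ and $\mathbf 1_T$ be their indicator vectors, and put $u=\mathbf 1_T/\sqrt p$ and $w=\mathbf 1_F/\sqrt m$. Define $M$ by
$$Mu=s^2u+sc\,w,\qquad Mw=-sc\,u+s^2w,\qquad M=0\ \text{ on }\{u,w\}^\perp.$$
This matrix is normal, with nonzero eigenvalues $s^2\pm isc$.

Suppose $v$ has mean $a$ on the true coordinates and mean $b$ on the false ones. Using $s\sqrt p=c\sqrt m$, we get
$$Mv=s^2(a-b)\mathbf 1_T+(c^2a+s^2b)\mathbf 1_F. \tag{8}$$
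In particular $M\mathbf 1=\mathbf 1_F$. Also, $\xi=c^{-2}\mathbf 1_T$ satisfies $\xi-M^T\xi=\mathbf 1$.

**Step 2: a triangular Toeplitz matrix.** Put $\nu_k=\frac1H(\frac1k-\frac1D)$ for $1\le k\le D$, and $\nu_k=0$ for $k>D$. These weights are nonnegative and sum to 1. On vectors with $n+D$ blocks in $\mathbb R^{m+p}$, define
$$(Rz)_j=z_j-\sum_{k\ge1}\nu_kM^Tz_{j+k},$$
where blocks out of range are zero. Then $R$ is upper triangular with unit diagonal. We claim that $\operatorname{spec}(R^TR)\subset[\alpha_0,\beta_0]$.

Let $P(z)=\sum\nu_kz^k$. On the unit circle, $HP$ is a Fejér mean of $-\log(1-z)$. That function has real part at least $-\ln2$ and imaginary part in $[-\pi/2,\pi/2]$. Positivity of the Fejér kernel, the bound $|P|\le1$, and the maximum principle give
$$-\frac{\ln2}H\le\operatorname{Re}P\le1,\qquad|\operatorname{Im}P|\le\frac\pi{2H}\qquad(|z|\le1).$$
Since $H\ge1$, it follows that $|1-P|^2\le1+5/H$. For $\zeta=s^2\pm isc$ we obtain, on the closed disc,
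$$|1-\zeta P|^2=c^2+s^2|1-P|^2\pm2sc\operatorname{Im}P\in[\alpha_0,\beta_0].$$

Diagonalizing $M$ shows that $R$ is unitarily equivalent to a direct sum of an identity matrix and the two matrices $I-\zeta P(Z)$, where $Z$ is the nilpotent shift. Von Neumann's inequality states that $\|f(Z)\|\le\max_{|z|\le1}|f(z)|$ for a contraction $Z$ and $f$ holomorphic near the closed disc. Applying it to $1-\zeta P$ and its reciprocal proves the claim.

**Step 3: the first $n$ blocks.** Let $y=R(\xi,\dots,\xi)$. Each block of $y$ is a convex combination of $\xi$ and $\mathbf 1$, so it has squared norm at most $p/c^4$. The first $n$ blocks equal $\mathbf 1$.

Call the columns of $R$ in the first $n$ blocks *head columns*. Suppose the first $t<n(m+p)$ of them have been selected. By triangularity, the residual $r$ is $y$ with its first $t$ entries set to zero.

Let the next column lie in block $i$. That block of $r$ is $v=(0,\dots,0,1,\dots,1)$. False coordinates come first, so its means satisfy $0\le b\le a\le1$. Block $i$ of $R^Tr$ is $v$. For $j\ge1$ with $i+j\le n$, block $i+j$ of $R^Tr$ is
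$$\mathbf 1-\sum_{k<j}\nu_k\mathbf 1_F-\nu_jMv.$$
By (8), all its entries lie in $[0,1]$. So the next head column has correlation 1, and no head column has larger absolute correlation.

**Step 4: replacing the last $D$ blocks.** Let $z$ equal $\xi$ on the last $D$ blocks and zero elsewhere, and put $a_*=Rz/\|z\|$. Then $\|a_*\|^2\le\beta_0$, and $a_*$ is supported on at most $2D$ blocks. Every residual in Step 3 therefore satisfies
$$\langle a_*,r\rangle^2\le2\beta_0Dp/c^4\le K'.$$
Enlarge the ambient space by new orthonormal vectors $f_1,\dots,f_{K'}$, orthogonal to the old space, and let $\bar f$ be their mean. Let $A$ consist of the head columns and the $K'$ columns
$$a_*/\sqrt{K'}+f_i-\bar f .$$
These new columns have absolute correlation at most 1 with the residuals in Step 3. Hence a run on $y$ selects all head columns in order.

The new columns sum to $\sqrt{K'}a_*$. So $y$ is a combination of them and the $np$ true head columns, and the $nm$ false head columns are errors.

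Finally, split the coefficient space of the new columns into the constant vectors and their orthogonal complement. This shows that $A^TA$ is orthogonally equivalent to the direct sum of a compression of $R^TR$ and $I_{K'-1}$. Its spectrum thus lies in $[\alpha_0,\beta_0]$. ∎

**Corollary 8.** If $d\to\infty$ and $d/K\to0$, then
$$\delta^*(K,d)\le(1+o(1))\Big(\frac d{2K}+\frac\pi{\ln d}\sqrt{\frac dK}\Big).$$

*Proof.* Take $m=1$, $n=d$, $D=\lceil d/\ln d\rceil$ and $p=\lfloor K/(d+3D)\rfloor$. Then $s^2\sim d/K$, $H\sim\ln d$, and $\alpha_0,\beta_0,c\to1$. Eventually $K'\le3Dp$, so the signal is $K$-sparse. By scaling,
$$\delta^*\le\frac{\beta_0-\alpha_0}{\beta_0+\alpha_0}=(1+o(1))\Big(\frac{s^2}2+\frac{\pi s}H\Big).\qquad∎$$

## 6. Examples for large condition numbers

**Proposition 9.** For each $\theta\in(1/2,1)$ there is an integer $n'$ with the following property. Fix $n\ge1$. For all large $m$, there are an injective matrix $A$ and an $(n+n')$-sparse signal on which a run makes $nm$ errors, with
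$$\operatorname{cond}(A^TA)\le(1+o(1))\,\theta^2m\qquad(m\to\infty).$$

*Proof.* **Step 1: parameters.** For small $\eta>0$ put
$$\rho=1-\eta^2,\qquad\lambda=\frac{1+\eta^2}{1+\rho},\qquad\mu=\frac{1-\lambda}\eta,\qquad n'=\lceil2/\eta^2\rceil.$$
As $\eta\to0$, we have $\lambda\downarrow1/2$ and $\eta\mu\to1/2$. So we can fix $\eta$ with $\mu>0$ and
$$\theta\eta\sqrt{1+\mu^2}<\lambda,\qquad \lambda+\frac{\lambda\eta(\eta+\mu)}{\mu^2}<\frac{\theta(\eta+\mu)}{\sqrt{1+\mu^2}}. \tag{9}$$
Indeed, in the limit these inequalities read $\theta/2<1/2$ and $1/2<\theta$.

For $0\le i\le m$ put
$$\tau_i=\frac{1+\mu^2i/m}{1+\mu^2},\qquad\sigma_i=\frac{\tau_i^{-1}-1}{\mu^2}.$$
Then $\sigma_0=1$ and $\sigma_m=0$. For $1\le i\le m$ define $u_i>0$ by
$$u_i^2=\sigma_{i-1}-\sigma_i=\frac{\tau_0}{m\tau_{i-1}\tau_i}.$$
The $u_i$ decrease, $\sum_{h>i}u_h^2=\sigma_i$, and $mu_1^2\le1+\mu^2$.

**Step 2: the matrix.** Take jointly orthonormal vectors $e_l$ ($1\le l\le n+n'$) and $f_{j,i}$ ($1\le j\le n$, $1\le i\le m$). Put $b_j=\sum_iu_if_{j,i}$ for $j\le n$, and $b_j=0$ for $j>n$. The false columns are $\theta\sqrt m\,f_{j,i}$. The true columns are
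$$a_l=e_l-\mu b_l+\lambda\eta\sum_{j<l}b_j\qquad(1\le l\le n+n').$$
In this basis,
$$A=\begin{pmatrix}I&0\\E&\theta\sqrt m\,I\end{pmatrix}.$$
Since $b_1,\dots,b_n$ are orthonormal, $\|E\|$ does not depend on $m$. Thus $\|A\|\le\theta\sqrt m+O(1)$ and $\|A^{-1}\|\le1+O(m^{-1/2})$. This gives the stated condition number.

**Step 3: the signal.** Give $a_l$ the coefficient $x_l=\rho^l$ for $l\le n$, and $x_l=\rho^{n+1}/(\eta^2n')$ for $l>n$. The latter is at most $\lambda\rho^{n+1}$. For $j\le n$ we have $\sum_{l>j}x_l=\rho^{j+1}/\eta^2$. So the coefficient of $b_j$ in $y=\sum x_la_l$ is
$$-\mu\rho^j+\lambda\rho^{j+1}/\eta=\eta\rho^j.$$
Thus $y=y^{(1)}$, where
$$y^{(j)}=\sum_{l\ge j}x_l(e_l+\eta b_l)\qquad(1\le j\le n+1).$$
Summing geometric series gives
$$\langle a_l,y^{(j)}\rangle=\begin{cases}\lambda\rho^j,&j\le l\le n,\\ x_l+\lambda(\rho^j-\rho^{n+1})\in[0,\lambda\rho^j],&l>n.\end{cases} \tag{10}$$
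By the first inequality in (9), every false column satisfies
$$0\le\langle\theta\sqrt m\,f_{l,i},y^{(j)}\rangle\le\theta\sqrt m\,u_1\eta\rho^j<\lambda\rho^j. \tag{11}$$

**Step 4: the run.** We show that a run can proceed in stages $j=1,\dots,n$. Stage $j$ selects $a_j$ and then the false columns $(j,1),\dots,(j,m)$.

Before stage $j$, the selected columns have the same span as the $e_l$ and $f_{l,i}$ with $l<j$. The residual is therefore $y^{(j)}$. By (10) and (11), $a_j$ may be selected.

Suppose now that $a_j$ and the false columns $(j,1),\dots,(j,i)$ have been selected, where $0\le i<m$. Put $b=\sum_{h>i}u_hf_{j,h}$, so that $\|b\|^2=\sigma_i$. The residual is the component of $y^{(j+1)}+\rho^j(e_j+\eta b)$ orthogonal to $e_j-\mu b$, namely
$$r=y^{(j+1)}+\rho^j(\eta+\mu)\tau_i\,(\mu\sigma_ie_j+b).$$
Among the false columns of group $j$, the one with index $i+1$ has the largest correlation. That correlation is
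$$\rho^j\,\frac{\theta(\eta+\mu)}{\sqrt{1+\mu^2}}\sqrt{\frac{\tau_i}{\tau_{i+1}}},\qquad\text{where}\quad\frac{\tau_{i+1}}{\tau_i}\le1+\frac{\mu^2}m.$$
By (10), (11) and $\tau_i\sigma_i\le\mu^{-2}$, every unselected column outside that group has absolute correlation at most
$$\rho^j\Big(\lambda+\frac{\lambda\eta(\eta+\mu)}{\mu^2}\Big).$$
For large $m$, the second inequality in (9) shows that $(j,i+1)$ is selected. This completes the induction, and the run makes $nm$ errors. ∎

## 7. Proof of Theorem 2

Inequalities (1) and (2) hold for every $\delta\in(\delta^*,1)$. Since $C(\delta)\to1$ as $\delta\to0$, inequality (1) shows that $\delta^*>0$. By continuity, both inequalities hold at $\delta=\delta^*$.

**Parts (a) and (b).** In both regimes $d\to\infty$ and $d/K\to0$, so $\delta^*\to0$ by (4). Then (1) and (2) give, respectively,
$$\delta^*\ge(1-o(1))\frac d{2K},\qquad\delta^*\ge(1-o(1))\frac\pi{\ln d}\sqrt{\frac dK}.$$
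Corollary 8 bounds $\delta^*$ above by $1+o(1)$ times the sum of the two main terms. The second term dominates in (a), and the first dominates in (b).

**Part (c).** Inequality (1) gives $\kappa^*\ge(K+d)/(4K)$. For the upper bound, fix $\theta$ and $n$ in Proposition 9. Take the direct sum of $J=\lfloor K/(n+n')\rfloor$ copies, with $m=\lceil d/(nJ)\rceil\to\infty$. The signal is $K$-sparse and a run makes at least $d$ errors. Hence
$$\kappa^*\le(1+o(1))\,\theta^2\,\frac{n+n'}n\cdot\frac dK.$$
Let $n\to\infty$ and then $\theta\downarrow1/2$.

**Part (d).** The lower bound is again (1). For the upper bound, fix $m,p$ with $m/p>\varepsilon$ and fix a large $D$. Apply Proposition 7 with $n=\lceil d/m\rceil$. For large $K$ we have $np+K'\le K$, so $\kappa^*\le\beta_0/\alpha_0$. As $D\to\infty$, this ratio tends to $1+m/p$. Now let $m/p\downarrow\varepsilon$.

**The estimate (3).** Put $\varrho=\delta^*/(1-\delta^*)$.

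The expansion of $C$ at zero and the bound $C(\delta)\le8/(1-\delta)$ give $C(\delta)-1\le C_0\,\delta/(1-\delta)$ on $(0,1)$, for an absolute constant $C_0$. So (1) gives $\varrho\ge d/(C_0K)$. Inequality (2) with $C(\delta)\le4\kappa$ gives $\varrho\ge\sqrt{d/K}/(2L_d)$. Together these prove the lower bound in (3).

By Corollary 8, there is an absolute constant $M_0$ such that the upper bound in (3) holds whenever $d\ge M_0$ and $K\ge M_0d$. In all cases, (4) gives
$$\varrho\le\frac{d+\sqrt{d(K+d)}}K\le\frac{2d}K+\sqrt{\frac dK}.$$
This is of the required order when $d<M_0$ or $K<M_0d$. ∎
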